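\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem*{informalA}{\ref{thm:tw}~Theorem (informal)}
\newtheorem*{informalB}{\ref{thm:hard}~Theorem (informal)}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\SP}{\ensuremath{\#\mathsf{P}}}
\DeclareMathOperator{\poly}{poly}

\title{Short proofs on the complexity of evaluating\\ highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Highest weight vectors (HWVs) are the separating functions of geometric
complexity theory. Bl\"aser, D\"orfler, and Ikenmeyer proved that their
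evaluation is \NP-hard even for semistandard Young tableaux, and that it is
efficient if the tableau has small treewidth and the point is given by a
noncommutative algebraic branching program of small width. We give short proofs
of both theorems. For hardness we add one fixed pattern of columns for each edge
of an arbitrary graph, and the evaluation counts the $3$-colorings of that graph.
No planar embedding is needed, three rows and Waring rank $3$ suffice, and every
even degree $d\geq4$ is covered. The algorithm is ordinary variable elimination,
carried out in the apolar algebra of the point. It runs with the exponent $2$ in
place of the exponent of matrix multiplication.
\end{abstract}

\noindent{\footnotesize\textbf{Keywords:} geometric complexity theory, highest
weight vector, semistandard tableau, Waring rank, algebraic branching program,
apolar algebra, treewidth}

\section{Introduction}

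Geometric complexity theory \cite{MS01} seeks lower bounds by showing that a
polynomial $p$ lies outside a $\mathsf{GL}_m$-stable variety of polynomials of
low complexity. Whenever this is true, some highest weight vector vanishes on the
variety but not on the orbit of $p$. The HWVs of degree $n$ on $\Sym^d\IC^m$ are
spanned by functions $f_T$, where $T$ is a semistandard Young tableau that contains
each of $1,\ldots,n$ exactly $d$ times. A search for separating functions
therefore has to compute values $f_T(p)$.

Bl\"aser, D\"orfler, and Ikenmeyer \cite{BDI} determined how hard this task is in
two main theorems. The first is an algorithm that is exponential only in the
treewidth of $T$ \cite[Thm.~7.2]{BDI}. The second says that evaluation is \NP-hard
even for semistandard tableaux, with a lower bound under the exponential time
hypothesis (ETH) \cite[Thm.~8.9]{BDI}. Both proofs are long, and both have to
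work around an ordering: a branching program reads its input in a fixed order, and
a semistandard tableau has sorted rows. We show that both orderings can be dealt
with directly.

\section{Our contributions}

The algorithm of \cite{BDI} arranges the columns of $T$ along a binary tree and
sums over tuples of walks in the branching program, with a normal form for their
endpoints. In Section~\ref{sec:abp} we instead turn the branching program into the
multiplication table of a commutative algebra. The columns can then be multiplied
in any order, and the textbook algorithm for tree decompositions applies
(Section~\ref{sec:tw}).

\begin{informalA}
Given a tree decomposition $\CT$ of $T$ of width $\tau$ and a noncommutative
algebraic branching program of width $w$ for $p$, the value $f_T(p)$ can be
computed in time $w^{2(\tau+1)}\poly(n,d,m,|\CT|)$.
\end{informalA}

The bound in \cite[Thm.~7.2]{BDI} is $w^{\omega(\tau+1)}\poly(n,d,m,|\CT|)$, where
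$\omega\geq2$ is the exponent of matrix multiplication, so that theorem follows.

The hardness proof of \cite{BDI} passes through grid-like layered graphs. It uses
equality and inequality gadgets, makes the graph $8$-regular, sorts wires with
crossing gadgets to obtain the ETH bound, and finally assembles a tableau from five
parts. In Section~\ref{sec:hard} we replace all of these steps by the single
pattern~\eqref{eq:step}.

\begin{informalB}
Fix $m\geq r\geq3$ and an even $d\geq4$. At one fixed point $p$ of Waring rank $r$,
deciding $f_T(p)\neq0$ for semistandard $T$ with $r$ rows is \NP-hard, and it is
impossible in time $2^{o(\sqrt n)}$ under ETH. Computing $f_T(p)$ is \SP-hard.
\end{informalB}

The decision statements for $r=5$ and $16\mid d$ are \cite[Thm.~8.9]{BDI}. The two
proofs are independent of each other and use no lemma from \cite{BDI}. The hardness
results of \cite{BDI} for two-row tableaux that need not be semistandard already
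have short proofs, and we do not revisit them.

\section{Related work}

We know of no proofs of the two theorems other than those in \cite{BDI}. From that
paper we keep the idea of reading the summands of $f_T(p)$ as graph colorings.
There, as here, signs are controlled by repeating columns, a device that goes back
to \cite{BCI}. Two triangles with a common edge form the usual equality gadget for
$3$-colorings, which also appears in \cite{BDI}. Our contribution is a layout of
triangles that is semistandard, has rectangular content, and can join any two
vertices by an edge.

The tools in the algorithm are known. Formula~\eqref{eq:symbolic} is the symbolic
method of classical invariant theory \cite{KR}. For apolar algebras see \cite{IK}.
Brand and Pratt \cite{BP} evaluate circuits in them and point out that general
multiplication is what problems of bounded treewidth call for. Bhargava and Tengse
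\cite{BT} use their multiplication tables to build commutative read-once branching
programs. The link between branching program width and partial derivatives is due
to Nisan \cite{Nis} and is developed for symmetric tensors in \cite[Sec.~6]{BDI}.
Lemma~\ref{lem:table} uses the layer-by-layer basis computation of Raz and Shpilka
\cite{RS}, and Lemma~\ref{lem:mult} treats one tensor factor at a time, as in
Yates's algorithm. Elimination along a tree decomposition is standard for graphical
models \cite{Dec} and tensor networks \cite{MaS}.

\section{Highest weight vectors and their evaluation}

We write $[n]:=\{1,\ldots,n\}$. A \emph{Young tableau} $T$ is a top-aligned
sequence of columns of weakly decreasing heights, filled with positive integers. It
has \emph{content $n\times d$} if its entries are $1,\ldots,n$, each occurring $d$
times. It is \emph{semistandard} if its rows increase weakly and its columns
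increase strictly. We list the entries of a column $C$ from top to bottom as
$C_1,\ldots,C_{|C|}$, and we always assume $|C|\leq m$. For $v_1,\ldots,v_h\in\IC^m$,
the determinant $\det(v_1,\ldots,v_h)$ is taken on the first $h$ coordinates.

Every symmetric tensor $p\in\Sym^d\IC^m\subseteq\otimes^d\IC^m$ can be written as
$p=\sum_{s=1}^r\ell_s^{\otimes d}$, and the least possible $r$ is its \emph{Waring
rank}. The HWV of a tableau $T$ with content $n\times d$ is given by
\begin{equation}\label{eq:def}
f_T(p)=\sum_{\varphi:[n]\to[r]}\ \prod_{C\text{ column of }T}
\det\bigl(\ell_{\varphi(C_1)},\ldots,\ell_{\varphi(C_{|C|})}\bigr).
\end{equation}
This is the function called $f_{\hat T}$ in \cite[Sec.~5]{BDI}.

The decomposition of $p$ can be removed from this formula. Let
$\xi=(\xi_1,\ldots,\xi_m)$ be a vector of variables. Define a linear functional $L$
on $\IC[\xi]$ by $L(\xi_{j_1}\cdots\xi_{j_d}):=p_{j_1\ldots j_d}$ and by $L:=0$ in
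all degrees other than $d$. Then $L(q)=\sum_s q(\ell_s)$ for every form $q$ of
degree $d$. Take $n$ copies $\xi^{(1)},\ldots,\xi^{(n)}$ of $\xi$ and put
\[
\Delta_C:=\det\bigl(\xi^{(C_1)},\ldots,\xi^{(C_{|C|})}\bigr)\in\IC[\xi]^{\otimes n}.
\]
The product of the $\Delta_C$ is homogeneous of degree $d$ in each copy, so
\eqref{eq:def} becomes
\begin{equation}\label{eq:symbolic}
f_T(p)=L^{\otimes n}\Bigl(\prod_C\Delta_C\Bigr).
\end{equation}

\section{Non-commutative algebraic branching programs}\label{sec:abp}

A \emph{non-commutative algebraic branching program} (ncABP) is a directed graph
with layers $0,\ldots,d$ whose edges go from one layer to the next and carry labels
in $\IC^m$. The first and the last layer are single vertices. The ncABP computes the
sum, over all paths between these two vertices, of the tensor product of the labels
on the path. Its \emph{width} is the size of its largest layer. If $M_{k,j}$ is the
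matrix of the $j$-th coordinates of the labels between layers $k-1$ and $k$, then
the computed tensor $p$ has the entries
\begin{equation}\label{eq:abp}
p_{j_1\ldots j_d}=M_{1,j_1}M_{2,j_2}\cdots M_{d,j_d}.
\end{equation}
In this section and the next, $p$ is symmetric and is given by an ncABP of width
$w$. Arithmetic operations and zero tests in $\IC$ have unit cost.

The \emph{apolar algebra} of $p$ is the graded commutative algebra
\[
A:=\IC[\xi]\big/\{q\mid L(qq')=0\text{ for all }q'\in\IC[\xi]\}.
\]
The functional $L$ descends to $A$. Hence \eqref{eq:symbolic} may be evaluated in
$A^{\otimes n}$.

\begin{lemma}\label{lem:table}
In time $w^4\poly(d,m)$ we can compute lists $B_0=(1),B_1,\ldots,B_d$, where $B_k$
consists of at most $w$ monomials of degree $k$, together with
\begin{enumerate}
\item[(a)] vectors $\alpha_b\in\IC^m$ with $\xi=\sum_{b\in B_1}\alpha_b\,b$ in $A^m$,
\item[(b)] numbers $\gamma(b,b',b'')$ with
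$bb'=\sum_{b''\in B_{k+l}}\gamma(b,b',b'')\,b''$ in $A$, for all $b\in B_k$ and
$b'\in B_l$ with $k+l\leq d$,
\item[(c)] the values $L(b)$ for $b\in B_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $u\in[m]^k$ with $k\leq d$, let $\xi_u:=\xi_{u_1}\cdots\xi_{u_k}$ and let
$v(u):=M_{1,u_1}\cdots M_{k,u_k}$, a row vector of length at most $w$. For every
$u'\in[m]^{d-k}$, equation \eqref{eq:abp} writes $L(\xi_u\xi_{u'})$ as $v(u)$ times a
column vector that depends only on $u'$. So every linear relation among the $v(u)$,
$u\in[m]^k$, also holds among the $\xi_u$ in $A$.

Let $W_0$ consist of the empty word. Use Gaussian elimination to choose
$W_k\subseteq W_{k-1}\times[m]$ such that $v(W_k)$ is a basis of the span of
$v(W_{k-1}\times[m])$. Since $v(uj)=v(u)M_{k,j}$, induction shows that $v(W_k)$ spans
all $v(u)$ with $u\in[m]^k$. Let $B_k:=(\xi_u)_{u\in W_k}$. Each $k$ costs $O(mw^3)$,
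including a matrix that maps vectors in the span to their coordinates.

For any word $u$ of length $k$ we can now compute $v(u)$ and its coordinates, and
thus express $\xi_u$ in terms of $B_k$, in time $O(dw^2)$. Parts (a) and (b) require
this for $m+O(d^2w^2)$ words. For (c), note that $L(\xi_u)=v(u)$ when $u\in W_d$.
\end{proof}

For $X\subseteq[n]$, an \emph{$X$-table} of degrees $(k_i)_{i\in X}$ is an array $F$
indexed by $\prod_{i\in X}B_{k_i}$. It has at most $w^{|X|}$ entries and represents
the element
\[
\sum_{(b_i)}F\bigl((b_i)_{i\in X}\bigr)\prod_{i\in X}b_i(\xi^{(i)})\ \in\ A^{\otimes n}.
\]
The representation need not be unique. For $Y\supseteq X$, an $X$-table is also a
$Y$-table, with degree $0$ on $Y\setminus X$.

\begin{lemma}\label{lem:mult}
Let $|X|\leq h$ and $h\geq2$. Given two $X$-tables whose degrees sum to at most $d$
at each $i\in X$, we can compute an $X$-table for their product with $O(hw^{2h})$
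operations.
\end{lemma}

\begin{proof}
Say $X=[g]$ with $g\geq 1$. By Lemma~\ref{lem:table}(b), the product of $F$ and $F'$
is represented by
\[
F''(b''_1,\ldots,b''_g)=\sum_{b_1,\ldots,b_g}\ \sum_{b'_1,\ldots,b'_g}
F(b_1,\ldots,b_g)\,F'(b'_1,\ldots,b'_g)\prod_{i=1}^g\gamma(b_i,b'_i,b''_i).
\]
First multiply $F'$ by $\gamma(b_1,b'_1,b''_1)$ and sum over $b'_1$. This is a loop
over $g+2$ indices. Then multiply by $F$ and sum over $b_1$. This is a loop over $2g$
indices and leaves an array with $2g-1$ indices. Finally, for $i=2,\ldots,g$, multiply
by $\gamma(b_i,b'_i,b''_i)$ and sum over $b_i$ and $b'_i$. Each of these loops has at
most $2g$ indices. Every index takes at most $w$ values, and $\max(g+2,2g)\leq2h$.
\end{proof}

\section{Treewidth of Young tableaux}\label{sec:tw}

The graph $G_T$ has vertex set $[n]$, and two numbers are adjacent if they share a
column of $T$. A \emph{tree decomposition} of $G_T$ is a tree $\CT$ of subsets of
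$[n]$, called \emph{bags}, such that each edge lies in a bag and the bags containing
any given vertex form a nonempty subtree. Its \emph{width} is the largest size of a
bag minus one. Pairwise intersecting subtrees of a tree have a common node, so the
entries of each column lie together in some bag.

\begin{theorem}\label{thm:tw}
Given a Young tableau $T$ with content $n\times d$, a tree decomposition $\CT$ of
$G_T$ of width $\tau$, and an ncABP of width $w$ computing $p\in\Sym^d\IC^m$, we can
compute $f_T(p)$ in time $w^{2(\tau+1)}\poly(n,d,m,|\CT|)$.
\end{theorem}

\begin{proof}
We may assume that no column repeats an entry, as otherwise $f_T=0$. If $\tau=0$, all
columns are single boxes and $f_T(p)=(p_{1\ldots1})^n$, which \eqref{eq:abp} yields in
time $O(dw^2+n)$. So let $\tau\geq1$. Then Lemma~\ref{lem:table} fits into the time
bound.

By Lemma~\ref{lem:table}(a) and multilinearity, $\Delta_C$ is represented by the table
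on the entries of $C$ with values $\det(\alpha_{b_1},\ldots,\alpha_{b_{|C|}})$. Assign
each column to a bag that contains its entries. For each bag $X$, compute an $X$-table
$F_X$ for the product of the $\Delta_C$ assigned to it. For $U\subseteq[n]$ let $L_U$
apply $L$ to the tensor factors in $U$, leaving $1$ in these factors. By
\eqref{eq:symbolic},
\begin{equation}\label{eq:inv}
f_T(p)=L_U\Bigl(\prod_{X\in\CT}F_X\Bigr),\qquad\text{where }U=\bigcup_{X\in\CT}X,
\end{equation}
and at each $i\in U$ the degrees of the tables sum to $d$.

Let $X$ be a leaf of $\CT$ with neighbor $Y$. The numbers in $X\setminus Y$ lie in no
other bag, so $L_{X\setminus Y}$ acts only on the factor $F_X$ in \eqref{eq:inv}. We
compute the $(X\cap Y)$-table $L_{X\setminus Y}(F_X)$ by summing $F_X$ against the
values from Lemma~\ref{lem:table}(c). We multiply it into $F_Y$ and delete $X$. This
preserves \eqref{eq:inv} and the statement on degrees. When only one bag $X$ is left,
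we output $L_X(F_X)$.

Every table has at most $w^{\tau+1}$ entries. There are at most $nd+|\CT|$
multiplications, and Lemma~\ref{lem:mult} applies to each of them with $h=\tau+1$.
\end{proof}

\section{Hardness of evaluation}\label{sec:hard}

Let $\chi_3(G)$ be the number of proper $3$-colorings of a simple graph $G$ with $N$
vertices and $M$ edges. We use three standard facts.
\begin{itemize}
\item Deciding $\chi_3(G)\neq0$ is \NP-hard \cite{GJS}.
\item It cannot be decided in time $2^{o(N+M)}$ under ETH, the hypothesis that
$3$-SAT requires time exponential in the number of variables \cite{IPZ},
\cite[Ch.~14]{CFK}.
\item Computing $\chi_3(G)$ is \SP-hard \cite{BDGJ}.
\end{itemize}

Fix an even $d\geq4$. Let $e_1,\ldots,e_m$ be the standard basis of $\IC^m$, and for
$3\leq r\leq m$ put
\[
\ell_1:=e_1,\quad\ell_2:=e_1+e_2,\quad\ell_3:=e_1+e_3,\quad\ell_i:=e_i\ \ (i\geq4),
\qquad p_r:=\sum_{i=1}^r\ell_i^{\otimes d}.
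\]
The $\ell_i$ are linearly independent. So $p_r$ has rank $r$ as an
$m\times m^{d-1}$ matrix, and its Waring rank is exactly $r$.

At $p_3$, formula \eqref{eq:def} is a sum over colorings $\varphi:[n]\to[3]$. A column
with a single box contributes the factor $1$. A column with three entries $a,b,c$
contributes
\[
[a\,b\,c]:=\det(\ell_{\varphi(a)},\ell_{\varphi(b)},\ell_{\varphi(c)}),
\]
which is $\pm1$ if the three colors are distinct and $0$ otherwise. We call the product
of all these factors the \emph{weight} of $\varphi$.

\begin{proposition}\label{prop:red}
Given a graph $G$ with $N$ vertices and $M\geq1$ edges, we can construct in polynomial
time a three-row semistandard tableau $T$ with content $(N+3M(dN+1))\times d$ such that
\[
f_T(p_3)=(-2^{dN})^M\,\chi_3(G).
\]
\end{proposition}

\begin{proof}
Let $V(G)=[N]$ and $k:=dN$. We add the edges one at a time. At each stage we have a
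semistandard tableau with content $n\times d$, for some $n$, that consists of columns
of height $3$ followed by $k$ single boxes $u_1\leq\cdots\leq u_k$. We call these boxes
the \emph{tail}. Each tail box is \emph{owned} by a vertex of $G$, and each vertex owns
$d$ of them. We begin with the single row that contains each of $1,\ldots,N$ exactly
$d$ times, where every box is owned by its entry.

\medskip\noindent\emph{Adding an edge.}
Choose positions $s<t$ in the tail whose owners are the two ends of the edge. Name the
next $3k+3$ integers
\[
a_1<\cdots<a_k<b_1<\cdots<b_k<x<c_1<\cdots<c_k<y<z.
\]
Replace the tail by the following columns, each repeated as often as shown below it:
\begin{equation}\label{eq:step}
\begin{array}{ccccccccc}
\hline
\multicolumn{1}{|c}{u_1}&\cdots&\multicolumn{1}{c|}{u_k}&a_1&\cdots&
\multicolumn{1}{c|}{a_k}&x&x&\multicolumn{1}{c|}{x}\\
\multicolumn{1}{|c}{a_1}&\cdots&\multicolumn{1}{c|}{a_k}&b_1&\cdots&
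\multicolumn{1}{c|}{b_k}&c_s&c_t&\multicolumn{1}{c|}{y}\\
\multicolumn{1}{|c}{b_1}&\cdots&\multicolumn{1}{c|}{b_k}&c_1&\cdots&
\multicolumn{1}{c|}{c_k}&y&z&\multicolumn{1}{c|}{z}\\
\hline
\scriptstyle 1&&\scriptstyle 1&\scriptstyle d-1&&\scriptstyle d-1&
\scriptstyle 1&\scriptstyle 1&\scriptstyle d-2
\end{array}
\end{equation}
Then append a new tail: the $c_i$ with $i\neq s,t$ in increasing order, followed by $y$
and $z$. The tail box $c_i$ inherits the owner of $u_i$, the box $z$ that of $u_s$, and
the box $y$ that of $u_t$.

All old entries stay in place and all new entries exceed them. The rows and columns of
\eqref{eq:step} are sorted, and the new tail exceeds $x$. So the tableau is again
semistandard. Each $a_i$, $b_i$, $c_i$ occurs $1+(d-1)$ times and each of $x,y,z$ occurs
$1+1+(d-2)$ times, so the content is $(n+3k+3)\times d$.

\medskip\noindent\emph{The value.}
We claim that after $j$ steps the following holds. A coloring $\psi:[N]\to[3]$ has
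$2^{kj}$ extensions of nonzero weight if it is proper on the first $j$ edges, and it has
none otherwise. Each of these extensions has weight $(-1)^j$ and gives every tail box the
$\psi$-color of its owner.

This is clear for $j=0$. A step multiplies the weight by
\[
\prod_{i=1}^k\Bigl([u_i\,a_i\,b_i]\,[a_i\,b_i\,c_i]^{d-1}\Bigr)\ \cdot\
[x\,c_s\,y]\,[x\,c_t\,z]\,[x\,y\,z]^{d-2}.
\]
Fix the colors of the old entries. The $i$-th factor of the product is nonzero exactly
when $c_i$ has the color of $u_i$ and $a_i,b_i$ take the other two colors. There are two
such choices, and for both the factor equals $[u_i\,a_i\,b_i]^d=1$.

The last three factors are all nonzero exactly when $x,y,z$ have distinct colors, $c_s$
has the color of $z$, and $c_t$ has the color of $y$. This is possible if and only if
$c_s$ and $c_t$ have different colors, that is, if and only if $\psi$ is proper on the new
edge. In that case the colors of $x,y,z$ are determined, and the three factors multiply to
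$[x\,z\,y]\,[x\,y\,z]^{d-1}=-1$. The new tail boxes again have the colors of their owners.
This proves the claim, and the case $j=M$ gives the proposition.
\end{proof}

Planarity plays no role because the second row of \eqref{eq:step} can pick out $c_s$ and
$c_t$ while skipping all numbers between them.

\begin{theorem}\label{thm:hard}
Fix $m\geq r\geq3$ and an even $d\geq4$. Given a semistandard Young tableau $T$ with
exactly $r$ rows and content $n\times d$, it is \NP-hard to decide whether $f_T$ is nonzero
at the point $p_r\in\Sym^d\IC^m$ of Waring rank $r$. Under ETH this cannot be decided in
time $2^{o(\sqrt n)}$. Computing $f_T(p_r)$ is \SP-hard.
\end{theorem}

\begin{proof}
Take the tableau from Proposition~\ref{prop:red}, add $r$ to every entry, and put $d$ copies
of the column $(1,\ldots,r)$ in front. The result $T$ is semistandard with $r$ rows, and
$n=r+N+3M(dN+1)=O((N+M)^2)$.

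The sum \eqref{eq:def} splits into two factors. The new columns give $r!$, since
$\det(\ell_1,\ldots,\ell_r)=1$ and $d$ is even. The other columns see only the first three
coordinates, in which $\ell_4,\ldots,\ell_r$ vanish, so they give their value at $p_3$. Hence
\[
f_T(p_r)=r!\,(-2^{dN})^M\,\chi_3(G).
\]
As $\sqrt n=O(N+M)$, the three statements follow from the three facts on $\chi_3$.
\end{proof}

\begin{question}
Does Theorem~\ref{thm:hard} extend to semistandard tableaux with two rows? For three rows,
can the lower bound be raised to match the upper bound $2^{O(n)}$ given by \eqref{eq:def}?
\end{question}

\end{document}
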